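\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\qtOb}{\mathbf{qtOb}_n}
\newcommand{\qtLsc}{\mathbf{qtLsc}_n}

\begin{document}

\title[A short proof that q-tame modules are Krull--Schmidt and complete]{A short proof that q-tame multiparameter persistence modules form a complete and Krull--Schmidt space}
\author{Claude}
\date{Autonomous unpublished manuscript}

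\begin{abstract}
We give a short, self-contained proof of a theorem of Bauer, Gusel, and Scoccola: the observable category of q-tame multiparameter persistence modules is Abelian and Krull--Schmidt, and the interleaving distance makes its isomorphism classes a complete extended metric space.
Decompositions come from diagonalizing a maximal set of commuting idempotents.
Their uniqueness, and the fact that modules at distance zero are isomorphic, both follow from one rank inequality, which compares multiplicities of summands using a single structure map.
The morphisms needed for this inequality are found by solving linear equations.
The proof works over any field, and it uses neither topologies on spaces of morphisms nor any earlier decomposition theorem for persistence modules.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations and context}

Persistence modules, that is, representations of the poset $\mathbf{R}^n$, are studied both by splitting them into summands and by measuring the interleaving distance between them.
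To use these two methods together, one needs a class of modules that is small enough to admit decompositions and large enough to contain limits, along with a notion of isomorphism that agrees with the distance.

\subsection*{The observable category of q-tame modules}
For $n=1$, such a setting was introduced by Chazal, Crawley-Boevey, and de Silva \cite{CCS}.
One asks that the structure maps between distinct indices have finite rank (\emph{q-tameness}), and one disregards features that persist for no time at all (the \emph{observable category}).
The one-parameter theory rests on barcodes, which are not available for $n\geq2$.
Bauer, Gusel, and Scoccola \cite{BGS} showed that the setting is nevertheless well behaved for every $n$.

\subsection*{The difficulty at distance zero}
The hardest part of their theorem says that modules that are $\varepsilon$-interleaved for every $\varepsilon>0$ are observably isomorphic.
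It is natural to look for a limit of the interleavings.
But interleavings are defined by quadratic equations, and these behave badly in the limit: over an infinite field $\Bbbk$, the equations $(x-c)\,y_c=1$ for $c\in\Bbbk$ have no common solution, although any finitely many of them do.
This never happens for linear equations, and the point of this paper is that linear equations suffice.

\subsection{Contributions}

We give a new proof of the following result, which is \cite[Theorem~1.1]{BGS}.

\begin{theorem}\label{theorem:main}
For every field $\Bbbk$ and every $n\geq1$, the observable category $\qtOb$ of q-tame $n$-parameter persistence modules has the following properties.
\begin{enumerate}
\item[(P1)] It is Abelian. Each object is a direct sum of indecomposables, these have local endomorphism rings, and the summands are unique up to isomorphism and reindexing.
\item[(P2)] Objects $V$ and $W$ are isomorphic exactly when $d_I(V,W)=0$.
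\item[(P3)] Every Cauchy sequence for the interleaving distance $d_I$ converges.
\end{enumerate}
\end{theorem}

After a standard reduction to lower semicontinuous modules, (P1) and (P2) follow from three observations.
\begin{itemize}
\item The joint eigenspaces of a maximal set of commuting idempotents are indecomposable summands (Proposition~\ref{proposition:existence}).
\item To show that an indecomposable $X$ occurs in $W$ at least as often as in $V$, it is enough to find morphisms $V\to W\to V$ whose composite is the identity on the image of \emph{one} structure map, taken between indices where the structure map of $X$ is nonzero (Lemma~\ref{lemma:comparison}).
\item At \emph{one} given pair of indices, any morphism with sufficiently small shift agrees with a morphism that has no shift (Lemma~\ref{lemma:unshift}).
\end{itemize}
The second observation gives uniqueness of decompositions, and together with the third it gives (P2).
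The two halves of an interleaving are treated separately, and no limit of interleavings is taken.
Apart from linear algebra and Zorn's lemma, we use only basic facts on directed colimits and local rings.

\subsection{Related work}

The only earlier proof of Theorem~\ref{theorem:main} that we know of is the one in \cite{BGS}.
There, (P1) is obtained from an equivalence with a category of pointwise finite-dimensional modules over an auxiliary poset, followed by the decomposition theorem of Botnan and Crawley-Boevey \cite{BC} and Azumaya's uniqueness theorem \cite{Azumaya}.
We need none of these three steps, but we keep the idea of working with images of structure maps.
Our existence proof is a variant of the one in \cite{BC}, which applies Zorn's lemma to refinements of decompositions and Fitting's lemma to endomorphisms, and which credits Ringel and Gabriel--Roiter.
Lemma~\ref{lemma:comparison} adapts the classical way of counting summands modulo the radical of a local ring.

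For (P2), the approach of \cite{BGS} follows Scoccola's thesis \cite[Section~4.5]{Scoccola}.
It truncates modules to cubes, gives the spaces of pairs of morphisms ind-Zariski topologies, and applies Stone's theorem \cite{Stone} on inverse limits of compact spaces along closed maps.
Closedness is a delicate requirement, since linear projections over an infinite field need not be Zariski closed.
Our proof avoids this apparatus altogether.
The argument of \cite{BGS} is also directed at showing that positive values of $d_I$ are attained by interleavings; this is not part of Theorem~\ref{theorem:main}, and we do not address it.

Earlier results in the spirit of (P2) are due to Lesnick \cite{Lesnick} for finitely presented modules, to Petit, Schapira, and Waas \cite{PSW} for constructible sheaves, and to Guillermou and Viterbo \cite{GV} for limits of constructible sheaves.
In the first two settings, the spaces of shifted morphisms become constant as the shift decreases.
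Lemma~\ref{lemma:unshift} is a substitute for this in the q-tame case.
Its ingredients are classical: stabilization of images in the manner of Mittag-Leffler, and Lefschetz's linear compactness \cite[Chapter~II]{Lefschetz}.

We claim no novelty for the proof of (P3), which is the telescope construction of \cite{BV,Cruz,BGS}, or for the reduction to semicontinuous modules, for which see \cite{CCS,Schmahl,HH,BGS}.
Both are proved here so that the paper can be read on its own.

\section{Preliminaries}

We order $\mathbf{R}^n$ componentwise, write $s\ll t$ if $s_i<t_i$ for all $i$, and abbreviate $s+(\varepsilon,\dots,\varepsilon)$ to $s+\varepsilon$.
A \emph{module} $V$ is a functor from $\mathbf{R}^n$ to $\Bbbk$-vector spaces, with structure maps $V_{s,t}:V_s\to V_t$, and a \emph{morphism} is a natural transformation.
The module $V$ is \emph{q-tame} if $V_{s,t}$ has finite rank whenever $s\ll t$.

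Set $V[\varepsilon]_s=V_{s+\varepsilon}$.
For $\varepsilon\geq0$, an \emph{$\varepsilon$-morphism} $h:V\to W$ is a morphism from $V$ to $W[\varepsilon]$.
Such maps can be composed, and their shifts add.
The structure maps of any module form an $\varepsilon$-morphism $\eta_\varepsilon$, and $\eta_\varepsilon h=h\eta_\varepsilon$ for every $\delta$-morphism $h$.
An \emph{$\varepsilon$-interleaving} is a pair of $\varepsilon$-morphisms $f:V\to W$ and $g:W\to V$ with $gf=\eta_{2\varepsilon}$ and $fg=\eta_{2\varepsilon}$.
The \emph{interleaving distance} $d_I(V,W)\in[0,\infty]$ is the infimum of the $\varepsilon$ for which one exists.
Composites of interleavings are interleavings.
Hence $d_I$ satisfies the triangle inequality, and an $\varepsilon$-interleaving exists for every $\varepsilon>d_I(V,W)$.

\subsection{The Observable Category}

\begin{definition}
An \emph{observable morphism} $\varphi:V\to W$ is a family of linear maps $\varphi_{s,t}:V_s\to W_t$, indexed by the pairs $s\ll t$, such that
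\begin{equation}\label{equation:observable}
\varphi_{s',t'}=W_{t,t'}\,\varphi_{s,t}\,V_{s',s}\qquad\text{whenever } s'\leq s\ll t\leq t'.
\end{equation}
Composition is given by $(\psi\varphi)_{s,t}=\psi_{u,t}\varphi_{s,u}$ for any $u$ with $s\ll u\ll t$, and the identity of $V$ is the family $(V_{s,t})$.
The q-tame modules and the observable morphisms form the category $\qtOb$.
\end{definition}

An observable morphism is determined by its components $\varphi_{s,s+\varepsilon}$, which is how it is recorded in \cite{BGS}.
The observable category can also be described as the Serre quotient by the \emph{ephemeral} modules, those with $V_{s,t}=0$ for all $s\ll t$ \cite{CCS,HH,BGS}; we do not need this description.

\begin{notation}
For an $\varepsilon$-morphism $h:V\to W$ and $s+\varepsilon\leq t$, we write $h_{s,t}=W_{s+\varepsilon,t}\,h_s$.
By naturality, these maps satisfy \eqref{equation:observable} wherever they are defined.
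In particular, taking $\varepsilon=0$, every morphism gives an observable morphism, and this is compatible with composition.
\end{notation}

\begin{lemma}\label{lemma:easy-direction}
Observably isomorphic modules are at distance zero.
\end{lemma}

\begin{proof}
If $\varphi$ and $\psi$ are mutually inverse, then $f_s=\varphi_{s,s+\varepsilon}$ and $g_s=\psi_{s,s+\varepsilon}$ form an $\varepsilon$-interleaving for every $\varepsilon>0$.
\end{proof}

By the triangle inequality, $d_I$ therefore depends only on isomorphism classes in $\qtOb$.

\subsection{Semicontinuity}

For a module $V$, define a module $\overline V$ by $\overline V_t=\colim_{s\ll t}V_s$.
Let $\iota_{s,t}:V_s\to\overline V_t$ be the maps into this directed colimit, and let $\xi:\overline V\to V$ be the morphism induced by the structure maps.
We call $V$ \emph{lower semicontinuous} if $\xi$ is an isomorphism.
Let $\qtLsc$ be the category of q-tame lower semicontinuous modules, with ordinary morphisms.

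\begin{proposition}\label{proposition:reduction}
The functor $\qtLsc\to\qtOb$ is an equivalence.
The category $\qtLsc$ is closed under pointwise kernels, cokernels, and finite direct sums, and so it is Abelian.
\end{proposition}

\begin{proof}
Let $V$ be lower semicontinuous and let $\varphi:V\to W$ be observable.
Since $V_t=\colim_{s\ll t}V_s$, there is a unique map $f_t:V_t\to W_t$ with $f_tV_{s,t}=\varphi_{s,t}$ for all $s\ll t$.
The $f_t$ are natural by \eqref{equation:observable}.
So the functor is fully faithful.

Now let $V$ be any q-tame module.
The family $\iota$ is an observable morphism, and it is inverse to $\xi$ because $\xi_t\iota_{s,t}=V_{s,t}$ and $\iota_{s,t}\xi_s=\overline V_{s,t}$.
The module $\overline V$ is q-tame because $\overline V_{s,t}=\iota_{u,t}V_{s,u}\xi_s$ for $s\ll u\ll t$.
It is lower semicontinuous because $\{s:s\ll t\}$ is the directed union of the sets $\{s:s\ll u\}$ with $u\ll t$, so that $\colim_{u\ll t}\overline V_u=\overline V_t$.
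So the functor is essentially surjective.

Finally, $V\mapsto\overline V$ is exact and preserves direct sums, so lower semicontinuity passes to kernels, cokernels, and arbitrary direct sums.
Likewise, q-tameness passes to submodules, quotients, and finite direct sums.
\end{proof}

\begin{remark}\label{remark:sums}
Direct sums have the same meaning in $\qtLsc$ as they do pointwise.
Pointwise summands of an object are kernels of idempotents, so they lie in $\qtLsc$.
Conversely, suppose that $V$ is a coproduct in $\qtLsc$ of a family $(V^i)$.
The universal property provides projections $V\to V^i$, and these show that the pointwise sum of the $V^i$ embeds in $V$.
This sum is thus q-tame, hence is itself a coproduct in $\qtLsc$, and the embedding is an isomorphism.
\end{remark}

For $V\in\qtLsc$ and $s\ll t$, write $V(s,t)=\im V_{s,t}\subseteq V_t$.
The following facts are immediate from the definitions.
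\begin{enumerate}
\item[(F1)] The space $V_t$ is the directed union of the finite-dimensional subspaces $V(s,t)$ with $s\ll t$.
\item[(F2)] Every morphism $V\to W$ maps $V(s,t)$ into $W(s,t)$.
\item[(F3)] If $V=\bigoplus_iV^i$, then $V(s,t)=\bigoplus_iV^i(s,t)$. In particular, only finitely many $V^i(s,t)$ are nonzero.
\end{enumerate}
By (F1), each $V_t$ has countable dimension, so the isomorphism classes form a set.

\section{Algebraic Constructions: Decomposing and Counting}

In this section we prove the Krull--Schmidt property.
All modules and morphisms lie in $\qtLsc$, and indecomposable modules are nonzero by convention.

\subsection{Existence of Decompositions}

\begin{proposition}\label{proposition:existence}
Every $V\in\qtLsc$ is a direct sum of indecomposables.
\end{proposition}

\begin{proof}
By Zorn's lemma, there is a maximal set $E\subseteq\End(V)$ of pairwise commuting idempotents.
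For each function $\chi:E\to\{0,1\}$, consider the submodule
\[V^\chi=\bigcap_{e\in E}\ker\bigl(e-\chi(e)\bigr).\]
By (F2), the set $E$ acts on each finite-dimensional space $V(s,t)$, and commuting idempotents on such a space are simultaneously diagonalizable.
By (F1), it follows that $V=\bigoplus_\chi V^\chi$.

Let $p$ be an idempotent endomorphism of some $V^\chi$, extended by zero on the other summands.
Every $e\in E$ is a scalar on each summand, so it commutes with $p$.
By maximality, $p\in E$, and so $p$ acts on $V^\chi$ as the scalar $\chi(p)$.
Thus every nonzero $V^\chi$ is indecomposable.
\end{proof}

\begin{lemma}\label{lemma:local}
If $X\in\qtLsc$ is indecomposable, then $\End(X)$ is local.
\end{lemma}

\begin{proof}
Let $a\in\End(X)$, and let $\Bbbk[x]$ act on $X$ with $x$ acting as $a$.
By (F1) and (F2), every $X_t$ is a torsion $\Bbbk[x]$-module.
Hence $X$ is the direct sum of its primary submodules $\bigcup_m\ker q(a)^m$, where $q$ ranges over the monic irreducible polynomials.
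As $X$ is indecomposable, only one $q$ contributes.
Every polynomial coprime to this $q$ then acts bijectively on $X$.
One of $x$ and $1-x$ is coprime to $q$, so $a$ or $1-a$ is invertible.
\end{proof}

\subsection{Comparison of Multiplicities}

The \emph{multiplicity} of an indecomposable $X$ in a given decomposition is the number of summands isomorphic to $X$.
By (F1), there are $s\ll t$ with $X(s,t)\neq0$, so multiplicities are finite by (F3).

\begin{lemma}\label{lemma:comparison}
Let $V=\bigoplus_{i\in I}V^i$ and $W=\bigoplus_{j\in J}W^j$ be decompositions into indecomposables.
Let $X$ be indecomposable, and let $s\ll t$ satisfy $X(s,t)\neq0$.
Suppose that there are morphisms $f:V\to W$ and $g:W\to V$ such that $gf$ is the identity on $V(s,t)$.
Then the multiplicity of $X$ in the first decomposition is at most its multiplicity in the second.
\end{lemma}

\begin{proof}
Let $I_X\subseteq I$ and $J_X\subseteq J$ index the summands isomorphic to $X$, and identify each of these summands with $X$.
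The set $J'=\{j:W^j(s,t)\neq0\}$ is finite and contains $J_X$.
Write $f^{jb}:V^b\to W^j$ and $g^{aj}:W^j\to V^a$ for the components of $f$ and $g$.
By Lemma~\ref{lemma:local}, the non-invertible elements of $\End(X)$ form an ideal $\mathfrak m$, and $D=\End(X)/\mathfrak m$ is a division ring.

Let $a,b\in I_X$.
The morphism $f$ maps $V^b(s,t)$ into $\bigoplus_{j\in J'}W^j(s,t)$, and $gf$ is the identity on $V^b(s,t)$.
Therefore the endomorphism
\[\delta_{ab}\operatorname{id}_X-\sum_{j\in J'}g^{aj}f^{jb}\]
of $X$ vanishes on $X(s,t)\neq0$, and so it lies in $\mathfrak m$.
If a term $g^{aj}f^{jb}$ is invertible, then $X$ is isomorphic to a summand of the indecomposable $W^j$, so $j\in J_X$.
All other terms lie in $\mathfrak m$, and we obtain
\[\delta_{ab}=\sum_{j\in J_X}g^{aj}f^{jb}\quad\text{in }D,\qquad\text{for all }a,b\in I_X.\]
This says that the identity of $D^{I_X}$ factors linearly through $D^{J_X}$.
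Hence $|I_X|\leq|J_X|$.
\end{proof}

\begin{corollary}\label{corollary:uniqueness}
Any two decompositions of $V\in\qtLsc$ into indecomposables have the same summands, up to isomorphism and reindexing.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:comparison} in both directions, with $f=g=\operatorname{id}_V$.
\end{proof}

\begin{remark}
As observed in \cite{BGS}, a decomposition $V=\bigoplus_iV^i$ is also a product in $\qtOb$.
Indeed, let $\varphi^i:U\to V^i$ be observable morphisms and let $s\ll u\ll t$.
By (F3), the map $\varphi^i_{s,t}=V^i_{u,t}\varphi^i_{s,u}$ is zero for all but finitely many $i$.
So the $\varphi^i$ are the components of a unique observable morphism $U\to V$.
\end{remark}

\section{Metric Constructions}

We now turn to the interleaving distance, proving first (P3) and then (P2).

\subsection{Completeness}

\begin{proposition}\label{proposition:completeness}
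Every Cauchy sequence $(V^k)$ of q-tame modules converges to a q-tame module.
\end{proposition}

\begin{proof}
Put $\delta_k=2^{-k}$.
It suffices to find a limit of a subsequence, so we may assume that $V^k$ and $V^{k+1}$ are $(\delta_k-\delta_{k+1})$-interleaved for all $k$.
Choose such interleavings and compose them.
For $k\leq l$, this gives a $(\delta_k-\delta_l)$-interleaving consisting of $f^{lk}:V^k\to V^l$ and $g^{kl}:V^l\to V^k$.
Let $V=\colim_lV^l[-\delta_l]$, taken along the $f^{lk}$.
The maps into the colimit are $\delta_l$-morphisms $\alpha^l:V^l\to V$ with $\alpha^lf^{lk}=\alpha^k$.

Fix $k$.
For $l\geq k$, regard $\eta_{2\delta_l}g^{kl}$ as a morphism $V^l[-\delta_l]\to V^k[\delta_k]$.
These morphisms are compatible, since for $m\geq l$ we have
\[\eta_{2\delta_m}g^{km}f^{ml}=\eta_{2\delta_m}g^{kl}g^{lm}f^{ml}=\eta_{2\delta_l}g^{kl}.\]
They therefore induce a $\delta_k$-morphism $\beta:V\to V^k$ with $\beta\alpha^l=\eta_{2\delta_l}g^{kl}$.
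Taking $l=k$ gives $\beta\alpha^k=\eta_{2\delta_k}$.
Moreover, for all $l\geq k$,
\[\alpha^k\beta\alpha^l=\alpha^lf^{lk}\eta_{2\delta_l}g^{kl}=\eta_{2\delta_k}\alpha^l,\]
so $\alpha^k\beta=\eta_{2\delta_k}$.
Thus $d_I(V^k,V)\leq\delta_k$.

Given $s\ll t$, choose $k$ with $s+2\delta_k\ll t$.
Then $V_{s,t}=\alpha^k_{t-\delta_k}\,V^k_{s+\delta_k,t-\delta_k}\,\beta_s$ has finite rank, so $V$ is q-tame.
\end{proof}

\subsection{Removing a Small Shift}

We start with the compactness property of linear equations mentioned in the introduction.

\begin{lemma}\label{lemma:linear}
Consider a system of inhomogeneous linear equations whose unknowns range over finite-dimensional vector spaces, each equation involving finitely many unknowns.
If every finite subsystem has a solution, then so does the whole system.
\end{lemma}

\begin{proof}
Choosing bases, we may assume that the unknowns and the equations are scalar.
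Write the equations as $\ell_j=c_j$, where $c_j\in\Bbbk$ and $\ell_j$ lies in the vector space $P$ with the unknowns as a basis.
Any linear relation among finitely many $\ell_j$ also holds among the corresponding $c_j$, because those equations have a common solution.
Hence $\ell_j\mapsto c_j$ defines a linear form on the span of the $\ell_j$.
Extend it to $P$.
Its values on the unknowns solve the system.
\end{proof}

\begin{lemma}\label{lemma:unshift}
Let $V$ and $W$ be q-tame and let $s\ll t$.
For all sufficiently small $\varepsilon>0$ and every $\varepsilon$-morphism $h:V\to W$, there is an observable morphism $\varphi:V\to W$ with $\varphi_{s,t}=h_{s,t}$.
\end{lemma}

\begin{proof}
For $u\ll v$ and $\varepsilon>0$ with $u+3\varepsilon\leq v$, consider the subspace
\[T^\varepsilon_{u,v}=\{h_{u,v}: h\text{ is an $\varepsilon$-morphism }V\to W\}\subseteq\Hom(V_u,W_v).\]
It is finite-dimensional, because
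\[h_{u,v}=W_{u+2\varepsilon,v}\;h_{u+\varepsilon}\;V_{u,u+\varepsilon},\]
where the two outer maps have finite rank and do not depend on $h$.
Composing with $\eta_{\varepsilon-\delta}$ shows that $T^\delta_{u,v}\subseteq T^\varepsilon_{u,v}$ for $0<\delta\leq\varepsilon$.
So for each pair $u\ll v$, the space $T^\varepsilon_{u,v}$ takes a constant value $T_{u,v}$ once $\varepsilon$ is small enough.

Take $\varepsilon$ so small that $T^\varepsilon_{s,t}=T_{s,t}$, and let $h$ be an $\varepsilon$-morphism.
We regard the conditions \eqref{equation:observable}, together with $\varphi_{s,t}=h_{s,t}$, as a linear system in the unknowns $\varphi_{u,v}\in T_{u,v}$.
A finite subsystem involves finitely many pairs $(u,v)$.
Choose $\delta>0$ such that $T^\delta_{u,v}=T_{u,v}$ for all these pairs and for $(s,t)$.
Since $h_{s,t}\in T_{s,t}=T^\delta_{s,t}$, there is a $\delta$-morphism $h'$ with $h'_{s,t}=h_{s,t}$, and then $\varphi_{u,v}=h'_{u,v}$ solves the subsystem.
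By Lemma~\ref{lemma:linear}, the whole system has a solution.
\end{proof}

\subsection{Modules at Distance Zero}

\begin{proposition}\label{proposition:distance-zero}
If $V,W\in\qtLsc$ and $d_I(V,W)=0$, then $V\cong W$.
\end{proposition}

\begin{proof}
Decompose $V$ and $W$ using Proposition~\ref{proposition:existence}.
Let $X\in\qtLsc$ be indecomposable, and choose $s\ll u\ll t$ with $X(s,t)\neq0$.
Take $\varepsilon>0$ small enough that Lemma~\ref{lemma:unshift} applies both to $\varepsilon$-morphisms $V\to W$ at $(s,u)$ and to $\varepsilon$-morphisms $W\to V$ at $(u,t)$.
Let $(f,g)$ be an $\varepsilon$-interleaving.
The lemma gives observable morphisms $\varphi:V\to W$ and $\psi:W\to V$ with $\varphi_{s,u}=f_{s,u}$ and $\psi_{u,t}=g_{u,t}$.
Hence
\[(\psi\varphi)_{s,t}=g_{u,t}\,f_{s,u}=V_{s+2\varepsilon,t}\;g_{s+\varepsilon}\,f_s=V_{s,t}.\]
By Proposition~\ref{proposition:reduction}, $\varphi$ and $\psi$ come from ordinary morphisms, and the last equation says that their composite is the identity on $V(s,t)$.
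By Lemma~\ref{lemma:comparison}, the multiplicity of $X$ in $V$ is at most its multiplicity in $W$.
By symmetry, the two are equal.
As $X$ was arbitrary, $V\cong W$.
\end{proof}

All parts of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{proposition:reduction}, the category $\qtOb$ is Abelian and equivalent to $\qtLsc$.
In view of Remark~\ref{remark:sums}, the rest of (P1) follows from Proposition~\ref{proposition:existence}, Lemma~\ref{lemma:local}, and Corollary~\ref{corollary:uniqueness}.

One implication of (P2) is Lemma~\ref{lemma:easy-direction}.
For the other, that lemma lets us replace $V$ and $W$ by the observably isomorphic modules $\overline V,\overline W\in\qtLsc$ without changing their distance, and then Proposition~\ref{proposition:distance-zero} applies.

Finally, (P3) is Proposition~\ref{proposition:completeness}.
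\end{proof}

\end{document}
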